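\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[A finite Beurling--Lax--Halmos theorem]{The size of the coefficient space in the Beurling--Lax--Halmos theorem for spaces with a complete Nevanlinna--Pick factor}
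\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the Beurling--Lax--Halmos theorem of Clou\^atre, Hartz and Schillo by determining, for a large class of pairs of kernels, when the auxiliary coefficient space can be finite-dimensional. No symmetry or boundary regularity is assumed. In particular, among complete Nevanlinna--Pick spaces without zero divisors, only the Hardy space has a non-zero invariant subspace of infinite codimension which is the range of a finite partially isometric row of multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The classical Beurling--Lax--Halmos theorem makes two assertions about a non-zero shift invariant subspace of $H^2\otimes\cE$. The subspace is the range of an isometric multiplier defined on some $H^2\otimes\cF$, and $\dim\cF\le\dim\cE$. The first assertion, with partial isometries in place of isometries, has been generalized widely. McCullough and Trent \cite{MT} proved it for complete Nevanlinna--Pick spaces, and Clou\^atre, Hartz and Schillo \cite{CHS} for spaces with a complete Nevanlinna--Pick factor. Under regularity assumptions, Luo, McCullough and Tsikalas \cite{LMT} have characterized the pairs of kernels for which it holds.

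Less is known about the size of $\cF$. For the Drury--Arveson space in at least two variables, Arveson \cite{Arv} asked whether $\dim\cF<\infty$ forces a non-zero invariant subspace to have finite codimension. Graded and polynomially generated subspaces were studied in \cite{Arv} and by Guo \cite{Guo}, and an affirmative answer appears in a preprint of Fang \cite{Fang}. Wang, Zhang and Zhu treated the Drury--Arveson space in infinitely many variables \cite{WZZ1} and, recently, unitarily invariant complete Nevanlinna--Pick spaces on the ball with finite multiplicity \cite{WZZ2}. All these results concern a single unitarily invariant kernel.

Our aim is to decide when $\cF$ can be finite-dimensional in the setting of \cite{CHS}, that is, for pairs of kernels on an arbitrary set. For scalar-valued functions and a single kernel, the answer covers every complete Nevanlinna--Pick space without zero divisors.

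Let us fix some terminology. A \emph{kernel} on a set $X$ is a positive semi-definite function $k$ on $X\times X$, written $k\ge0$. Its reproducing kernel Hilbert space is $\cH_k$, and $\rank k=\dim\cH_k$. By \cite{AM}, a \emph{normalized complete Nevanlinna--Pick kernel} is a kernel of the form
\[
 s(z,w)=\frac1{1-\langle b(z),b(w)\rangle},
\]
where $b=(b_i)$ maps $X$ into the open unit ball of an $\ell^2$ space and vanishes at some point. We take the $b_i$ to be an orthonormal basis of $\cH_{1-1/s}$, so that $1$ and the $b_i$ are linearly independent. Their number $d=\rank(1-1/s)$ is the \emph{embedding dimension} of $s$. We always assume that $1\le d\le\infty$. Our starting point is the following result.

\begin{thm}[{\cite[Theorem 1.1]{CHS}}]\label{thm:CHS}
Let $k$ be a kernel and $s$ a normalized complete Nevanlinna--Pick kernel on $X$ with $k/s\ge0$, and let $\cE$ be a Hilbert space. A non-zero closed subspace $\cM\subset\cH_k\otimes\cE$ is $\Mult(\cH_s)$-invariant if and only if
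\begin{equation}\label{eq:rep}
 \cM=\Phi\cdot(\cH_s\otimes\cF)
\end{equation}
for some Hilbert space $\cF$ and some partially isometric multiplier $\Phi$ from $\cH_s\otimes\cF$ to $\cH_k\otimes\cE$.
\end{thm}

The pair $(k,s)$ has \emph{no zero divisors} if the algebra of functions generated by $\cH_k$ and $\cH_s$ is an integral domain. It is \emph{cyclic} if $\Mult(\cH_s)f_0$ is dense in $\cH_k$ for some $f_0\in\cH_k$. We say that $s$ \emph{lives on an algebraic curve} if $d<\infty$ and $b(X)$ is contained in an algebraic curve in $\bC^d$. Here is the main result, which is proved in Section \ref{sec:proofs}.

\begin{thm}\label{thm:main}
In the setting of Theorem \ref{thm:CHS}, let $(k,s)$ be cyclic and have no zero divisors. Assume that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $s$ does not live on an algebraic curve, or
\item $k=s$, $\cE=\bC$ and $d\ge2$.
\end{enumerate}
For a non-zero closed subspace $\cM\subset\cH_k\otimes\cE$, the following are equivalent.
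\begin{enumerate}[label=\normalfont(\roman*)]
\item $\cM$ has a representation \eqref{eq:rep} with $\Phi$ partially isometric and $\dim\cF<\infty$.
\item The kernel $k/s$ has finite rank, and there is a finite-dimensional subspace $\cE_0\subset\cE$ such that $\cM$ is a $\Mult(\cH_s)$-invariant subspace of $\cH_k\otimes\cE_0$ of finite codimension $m$, where $m=0$ if $d=\infty$.
\end{enumerate}
In this case one can achieve $\dim\cF\le\rank(k/s)\dim\cE_0+(d-1)m$, with the convention $\infty\cdot0=0$.
\end{thm}

\begin{cor}\label{cor:hardy}
Let $s$ be a normalized complete Nevanlinna--Pick kernel such that $(s,s)$ has no zero divisors. The non-zero invariant subspaces of $\cH_s$ that are ranges of finite partially isometric rows of multipliers are as follows.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $d=1$, all of them. In this case $f\mapsto f\circ b$ is a unitary from $H^2$ onto $\cH_s$.
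\item If $2\le d<\infty$, exactly those of finite codimension.
\item If $d=\infty$, only $\cH_s$ itself.
\end{enumerate}
\end{cor}

\begin{rem}
Spaces of holomorphic functions on a connected complex manifold have no zero divisors, and $(s,s)$ is always cyclic. If $\cH_s$ consists of holomorphic functions on a domain in $\bC^n$, $n\ge2$, and separates points, then $s$ does not live on an algebraic curve. For the kernels considered in \cite{Arv,Fang,Guo,WZZ1,WZZ2} we claim no novelty.
\end{rem}

The two cases of Theorem \ref{thm:main} need different methods. Case (a) rests on the exactness of a Koszul complex in two variables. On an algebraic curve, which may be singular and may meet the sphere tangentially, we construct a function that plays the role of a pseudocontinuation of $\Phi$, in the spirit of \cite{DSS}. We then show that it is rational, using the fact that a hyperplane meets the curve more than once. Section \ref{sec:further} shows that none of the hypotheses can be omitted.

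\section{Proofs and additional results}\label{sec:proofs}

\subsection{Preliminary lemmas}

Let $R$ be the unital algebra generated by the $b_i$, and put $\ell=1/s$. For $p\in R$ let $T_p$ be multiplication by $p$ on $\cH_k\otimes\cE$, and write $T_i=T_{b_i}$. Since $k/s\ge0$, the operator $\Delta=I-\sum T_iT_i^*$ is positive. Let $\cM$ be a closed subspace invariant under all $T_i$, with orthogonal projection $P$ and reproducing kernel $k^\cM$. Put
\[
 \delta(p)=PT_p-T_pP=PT_p(I-P).
\]
Let $\cG\subset\cM$ be the closed span of $P(\ran\Delta)$ and the ranges of all $\delta(b_i)$. We write $R\cG$ for the linear span of the products $pg$ with $p\in R$, $g\in\cG$.

By \cite[Lemma 2.1]{CHS}, a function $\Phi$ is a partially isometric multiplier satisfying \eqref{eq:rep} if and only if
\begin{equation}\label{eq:kernel}
 k^\cM(z,w)=s(z,w)\Phi(z)\Phi(w)^*.
\end{equation}
Part (a) below is an operator form of the existence and uniqueness arguments in \cite{CHS}. Its proof does not use that $b$ has a zero.

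\begin{lem}\label{lem:G}
\begin{enumerate}[label=\normalfont(\alph*)]
\item Equation \eqref{eq:kernel} has a solution, and the least possible dimension of $\cF$ is $\dim\cG$. If $\dim\cG=r<\infty$, then there is a solution $\Phi=(\varphi_1,\dots,\varphi_r)$ whose entries form a basis of $\cG$.
\item For $p\in R$, the operator $\delta(p)$ vanishes on $\cM$ and has range in $R\cG$. It has finite rank if $\dim\cG<\infty$. Moreover,
\begin{equation}\label{eq:jacobi}
 [T_u,\delta(v)]=[T_v,\delta(u)]\qquad(u,v\in R).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The operator
\[
 \Delta_\cM:=P-\sum T_iPT_i^*=P\Delta P+\sum\delta(b_i)\delta(b_i)^*
\]
is positive, and the closure of its range is $\cG$. Define $\Phi(z)g=(\Delta_\cM^{1/2}g)(z)$ for $g\in\cG$. Then $\Phi(w)^*\xi=\Delta_\cM^{1/2}(k(\cdot,w)\xi)$, which gives \eqref{eq:kernel}. These vectors span a dense subspace of $\cG$. For any other solution $\Phi'$, the assignment $\Phi(w)^*\xi\mapsto\Phi'(w)^*\xi$ therefore extends to an isometry on $\cG$.

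(b) Use $\delta(pq)=\delta(p)T_q+T_p\delta(q)$ and $\delta(uv)=\delta(vu)$.
\end{proof}

In particular, closed $R$-invariant subspaces are $\Mult(\cH_s)$-invariant. So if $(k,s)$ is cyclic, then $Rf_0$ is dense in $\cH_k$.

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem \ref{thm:main}]
We may assume that $\cE=\cE_0$, so that $\rank\Delta=\rank(k/s)\dim\cE_0$. If $m=0$, then $\cG=\ran\Delta$. Otherwise $d<\infty$. With $\cN=\cM^\perp$, the space $\cG$ is the image under $P$ of $\ran\Delta+\sum T_i\cN$. The latter space contains $\cN$, because $f=\Delta f+\sum T_iT_i^*f$ and $T_i^*\cN\subset\cN$. Hence $\dim\cG\le\rank\Delta+dm-m$.
\end{proof}

For the rest of Section \ref{sec:proofs}, we assume that $(k,s)$ has no zero divisors, that $\cM\ne0$ and that $r=\dim\cG<\infty$. We take $\Phi$ as in Lemma \ref{lem:G}.

\subsection{Kernels that do not live on an algebraic curve}

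\begin{prop}\label{prop:split}
Suppose that $s$ does not live on an algebraic curve. Then there are $0\ne q\in R$ and a bounded finite rank operator $Z$ vanishing on $\cM$ such that $L=T_qP+Z$ commutes with every $T_p$. If $d=\infty$, one can take $q=1$ and $Z=0$.
\end{prop}

\begin{proof}
Let $d=\infty$ and fix $i$. By \eqref{eq:jacobi}, the range of $T_j\delta(b_i)$ lies in the finite-dimensional space $\cG+b_i\cG$ for every $j$. For $f\ne0$, the functions $b_jf$ are linearly independent. Hence $\delta(b_i)=0$.

Let $d<\infty$. Then two of the $b_i$, say $u$ and $v$, are algebraically independent. Let $g_1,\dots,g_e$ be a maximal subfamily of $\varphi_1,\dots,\varphi_r$ that is linearly independent over $\bC[u,v]$. Choose $0\ne q\in\bC[u,v]$ with $q\cG\subset\sum\bC[u,v]g_j$. An operator
\[
 f\longmapsto\sum_{m,n,j}\alpha_{mnj}(f)\,u^mv^ng_j
\]
given by finitely many bounded functionals $\alpha_{mnj}$ determines these functionals. We identify it with a polynomial in $u,v$ whose coefficients are $e$-tuples of functionals. Let $U$ and $V$ act on the coefficients by composition with $T_u$ and $T_v$. Then $U$ and $V$ commute, and $[T_u,\cdot\,]$ and $[T_v,\cdot\,]$ become $u-U$ and $v-V$.

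For $\alpha=T_q\delta(u)$ and $\beta=T_q\delta(v)$, equation \eqref{eq:jacobi} reads $(u-U)\beta=(v-V)\alpha$. Division with remainder gives $\alpha=(u-U)Z+\alpha_0$, where $\alpha_0$ does not involve $u$. Thus
\[
 (v-V)\alpha_0=(u-U)\bigl(\beta-(v-V)Z\bigr).
\]
Comparing degrees in $u$ shows that both sides vanish. Comparing degrees in $v$ then gives $\alpha_0=0$. So $T_q\delta(u)=[T_u,Z]$, which says that $L=T_qP+Z$ commutes with $T_u$.

The operators $[L,T_p]$ and $Z|_\cM=(L-T_q)|_\cM$ have finite rank and intertwine multiplication by $u$. Their ranges are therefore finite-dimensional and $T_u$-invariant. Since $T_u$ has no eigenvalues, these operators are zero.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in case {\rm(a)}]
Fix $\xi\in\cE$ and define $Jf=f\otimes\xi$ for $f\in\cH_k$. We have $f_0\cdot J^*LJf=f\cdot J^*LJf_0$ for $f\in Rf_0$, and hence for all $f\in\cH_k$. On $X_0=\{qf_0\ne0\}$ this means that $J^*LJf=q\theta f$, where $\theta=J^*LJf_0/(qf_0)$. As there are no zero divisors, restriction to $X_0$ is injective on the algebra generated by $\cH_k$ and $\cH_s$. We claim that $\theta$ is constant.

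Put $\psi_j=\langle\varphi_j(\cdot),\xi\rangle$ and $\gamma(z,w)=\sum\psi_j(z)\ol{\psi_j(w)}$. If $\gamma=0$, then $J^*PJ=0$, so multiplication by $\theta$ has finite rank and $\theta=0$. Assume that $\gamma\neq0$. Applying $J^*LJ$ to $k(\cdot,w)$ gives
\begin{equation}\label{eq:theta}
 s(z,w)\gamma(z,w)=\theta(z)k(z,w)+\sum a_j(z)\ol{h_j(w)}\qquad(z,w\in X_0)
\end{equation}
with finitely many $a_j\in q^{-1}\cH_k$ and $h_j\in\cH_k$. If $d=\infty$, the sum is absent. Hermitian symmetry then gives $(\theta(z)-\ol{\theta(w)})k(z,w)=0$, and the claim follows.

If $d<\infty$, we eliminate $k$ from \eqref{eq:theta} and its Hermitian transpose to obtain
\begin{equation}\label{eq:levi}
 (\ol{\theta(w)}-\theta(z))\gamma(z,w)
 =\ell(z,w)\sum\Bigl(a_j(z)\ol{\theta(w)h_j(w)}-\theta(z)h_j(z)\ol{a_j(w)}\Bigr).
\end{equation}
Let $W$ be the Zariski closure of the image of $X_0$ under the functions $b_i,\theta,\psi_j,a_j,h_j$. It is irreducible, and \eqref{eq:levi} holds on $W\times W$. Suppose that $\theta$ is not constant. Let $W_0$ consist of the smooth points of $W$ at which $(\psi_j)\ne0$, $d\theta\ne0$ and $db$ has rank at least two. This set is Zariski open and non-empty, hence connected and dense in $W$.

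Both $\{|b|<1\}$ and $\{|b|>1\}$ meet $W_0$, the latter because a non-constant polynomial on $W$ is unbounded. Thus $\{|b|=1\}$ separates $W_0$. By \eqref{eq:levi} with $z=w$, this set lies in the smooth real hypersurface $\{\im\theta=0\}$ of $W_0$. A closed nowhere dense subset of a hypersurface does not separate, so $\{|b|=1\}$ contains an open piece of a level set of $\theta$. By the maximum principle, $b$ is locally constant on this complex hypersurface. This contradicts the condition on $db$, and the claim is proved.

By polarization, $L=T_q(I\otimes\Theta)$ for a bounded operator $\Theta$ on $\cE$. As $T_q$ is injective, $I\otimes\Theta-P$ has finite rank and vanishes on $\cM$. It is zero if $d=\infty$. Since $\dim\cH_k=\infty$, it follows that $\Theta=\Theta^*=\Theta^2$. So $\cM$ is a subspace of finite codimension in $\cH_k\otimes\cE_0$, where $\cE_0=\ran\Theta$, and the codimension is zero if $d=\infty$. Finally, $\Delta(I\otimes\Theta)$ differs from $\Delta_\cM$ by an operator of finite rank. Its rank is $\rank(k/s)\dim\cE_0$, and both factors are non-zero. Hence both are finite.
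\end{proof}

\subsection{Cauchy kernels on algebraic curves}

It remains to treat the case where $k=s$, $\cE=\bC$ and $s$ lives on an algebraic curve. The fraction field $\bK$ of $R$ is then the field of meromorphic functions on a compact Riemann surface $Y$. We call its elements \emph{rational}, and we regard $b$ and $\ell(z,w)=1-\langle b(z),b(w)\rangle$ as defined on $Y$.

Let $\Sigma\subset Y$ be a finite set containing the poles of $b$ and the points over singular points of the curve. If $z\notin\Sigma$, then $db(z)\ne0$, the value $b(z)$ is taken only at $z$, and every rational function holomorphic at $z$ equals $p/q$ with $p,q\in R$ and $q(z)\ne0$. We shall enlarge $\Sigma$ finitely many times. The letters $C$ and $a$ denote positive constants that may change at each occurrence.

We realize $Y$ as a real algebraic set in a Euclidean space and use the \L ojasiewicz inequality in the following form \cite[Section 2.6]{BCR}. If $\emptyset\ne A\subset B$ are compact semialgebraic sets and $f$ is a positive continuous semialgebraic function on $B\setminus A$, then $f\ge C^{-1}\dist(\cdot,A)^a$.

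Let $\Omega$ be one of the finitely many components of $\{|b|<1\}\subset Y$, and let $\cH$ be the space on $\Omega$ with kernel $1/\ell$. On $\cH$ we have $\Delta f=\langle f,1\rangle1$. Expanding $1/\ell$ in a geometric series shows that $R$ is dense in $\cH$.

\begin{lem}\label{lem:cauchy}
After enlarging $\Sigma$, there are rational functions $K_z$, $z\notin\Sigma$, with a simple pole at $z$, such that
\[
 p_{i,z}:=(b_i-b_i(z))K_z=\sum_m c_{im}(z)\,p_{im}
\]
for finitely many fixed $c_{im},p_{im}\in R$, and $p_{1,z}(z)\ne0$. The functions on the left below belong to $\cH$, and
\begin{align}
 \|K_z\|&\le C\dist(z,\Sigma)^{-a}(|b(z)|-1)^{-1}&&(|b(z)|>1),\label{eq:out}\\
 \|K_z(f-f(z))\|&\le C\dist(z,\Sigma)^{-a}(1-|b(z)|)^{-1}\|f\|&&(z\in\Omega,\ f\in\cH).\label{eq:in}
\end{align}
\end{lem}

\begin{proof}
Put $u=b_1$ and choose a non-constant $v\in R$ with $\bK=\bC(u,v)$. Let $\Pi$ be an irreducible polynomial with $\Pi(u,v)=0$. Choose $0\ne c\in\bC[u,v]$ with $cb_i\in\bC[u,v]$ for all $i$, and set
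\[
 K_z=c\,\frac{\Pi(u(z),v)}{(u-u(z))(v-v(z))}.
\]
Multiplied by either $u-u(z)$ or $v-v(z)$, the fraction becomes a polynomial in $u,v,u(z),v(z)$. Also, $c(b_i-b_i(z))$ is a polynomial in $u,v$ that vanishes at $(u(z),v(z))$. This gives the form of $p_{i,z}$. Add to $\Sigma$ the zeros of $du$ and of $p_{1,z}(z)=c(z)\,\partial_2\Pi(u(z),v(z))$.

If $|b(z)|>1$, put $\omega=b(z)/|b(z)|^2$. Then $K_z=-(I-\sum\ol{\omega_i}T_i)^{-1}\sum\ol{\omega_i}p_{i,z}$, which gives \eqref{eq:out}. For \eqref{eq:in} we use the standard solution of Gleason's problem. With $g=(I-\sum b_i(z)T_i^*)^{-1}f$, we have
\[
 \sum(b_i-b_i(z))T_i^*g=f-\langle g,1\rangle=f-f(z).
\]
Hence $K_z(f-f(z))=\sum p_{i,z}T_i^*g$.
\end{proof}

Note that $K_z$ has no poles other than $z$ and the poles of $b$.

\begin{lem}\label{lem:reduce}
For a suitable component $\Omega$, there is a unitary from $\cH$ onto $\cH_s$ that intertwines multiplication by each $b_i$.
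\end{lem}

\begin{proof}
Identify points of $X$ with the same image under $b$. A function in $\cH_s$ with finite support is annihilated by a non-zero element of $R$, so it is zero. We may therefore delete finitely many points and assume that $X\subset\{|b|<1\}\setminus\Sigma$. If for every component $\Omega$ some non-zero function in $\cH_s$ vanished on $X\cap\Omega$, the product of these functions would be zero. So for some $\Omega$ the restriction of $\cH_s$ to $X\cap\Omega$ is injective, hence unitary, and we may assume that $X\subset\Omega$.

Restriction from $\cH$ to $\cH_s$ is a co-isometry. Suppose that $0\ne f\in\cH$ vanishes on $X$, and let $m$ be its order at some $z\in X$. By \eqref{eq:in}, $K_z^mf\in\cH$. Its restriction to $X$ has support $\{z\}$, which is impossible.
\end{proof}

We henceforth work in $\cH$, applying Lemma \ref{lem:G} there.

The function $|b|^2$ has only finitely many critical points on $\partial\Omega$. Otherwise this semialgebraic set of points would contain a smooth arc on which $db\ne0$. The Laplacian of $|b|^2$ is positive on that arc, and hence so is its second normal derivative. Then $|b|\ge1$ near the arc, which is absurd. We add these critical points to $\Sigma$. Near a point of $\partial\Omega\setminus\Sigma$, the boundary is then a smooth arc with $\Omega$ on one side and $\{|b|>1\}$ on the other.

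We shall use the following standard observation twice. Let $F_z$ be holomorphic functions on $\Omega$ such that $F_z(w)$ is holomorphic in $z$ for each $w\in\Omega\setminus\Sigma$. Put $\|F_z\|=\infty$ if $F_z\notin\cH$. Testing against finite combinations of kernel functions shows that $\log\|F_z\|$ is a supremum of subharmonic functions. So it obeys the maximum principle and the sub-mean value inequality. Where $\|F_z\|$ is locally bounded, $z\mapsto F_z$ is a holomorphic $\cH$-valued function.

\begin{lem}\label{lem:exterior}
After enlarging $\Sigma$, the map $z\mapsto K_z$ is a holomorphic $\cH$-valued function on $Y\setminus(\ol\Omega\cup\Sigma)$, and $\|K_z\|\le C\dist(z,\ol\Omega\cup\Sigma)^{-a}$.
\end{lem}

\begin{proof}
Let $S$ be the closure of $\{|b|\le1\}\setminus\ol\Omega$. Then $S\cap\ol\Omega\subset\Sigma\cap\partial\Omega$. On the set where $\dist(z,\ol\Omega)\le\dist(z,S)$, we have $|b|>1$ outside $\ol\Omega$. There the estimate follows from \eqref{eq:out} and the \L ojasiewicz inequality.

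Consider the compact set $D=\{z:\dist(z,S)\le\dist(z,\ol\Omega)\}$, which is disjoint from $\Omega$. On $\partial D\setminus\Sigma$ we have $|b|>1$, and so $\|K_z\|\le C\dist(z,\Sigma)^{-a}$. By the Riemann--Roch theorem, there is a rational $q\ne0$ whose only pole is in $\Omega$ and which vanishes on $\Sigma$ to any prescribed order. If the order is high enough, then $q(z)K_z(w)$ is holomorphic in $z$ near $D$ for each $w\in\Omega\setminus\Sigma$, and $\|q(z)K_z\|$ is bounded on $\partial D$. It is then bounded on $D$. Add the zeros of $q$ to $\Sigma$.
\end{proof}

\subsection{A continuation of $\Phi$}

From now on $d\ge2$. Renumber so that $g=(\varphi_1,\dots,\varphi_e)$ is a basis over $\bK$ of the space $\bK\cG$ of meromorphic functions on $\Omega$. Let $\Lambda:\bK\cG\to\bK^e$ be the coordinate map. Then $\Phi=g\rho$ for a rational $e\times r$ matrix $\rho=(I\ \,*)$. We add the poles of $\rho$ to $\Sigma$, so that the elements of $\Lambda(R\cG)$ are holomorphic off $\Sigma$. Since $P1\in\cG$, Lemma \ref{lem:G} shows that $PR\subset R\cG$. We may thus define
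\[
 \Xi(z,\psi)=\frac{\bigl(\Lambda(Pp_{1,z}-\psi)\bigr)(z)}{p_{1,z}(z)}\in\bC^e\qquad(z\notin\Sigma,\ \psi\in\cG).
\]
This is affine in $\psi$, with coefficients that are rational in $z$ and holomorphic off $\Sigma$. Put
\[
 \eta(z)=\Xi(z,\delta(b_1)K_z)\qquad(z\notin\ol\Omega\cup\Sigma).
\]
By Lemma \ref{lem:exterior}, $\eta$ is holomorphic and
\begin{equation}\label{eq:etabound}
 |\eta(z)|\le C\dist(z,\ol\Omega\cup\Sigma)^{-a}.
\end{equation}
In particular, $\eta$ is meromorphic on $Y\setminus\ol\Omega$.

\begin{lem}\label{lem:key}
If $w\in\Omega$, $z\notin\Sigma$ and $\ell(z,w)=0$, then $|b(z)|>1$ and $\eta(z)=\rho(z)\Phi(w)^*$.
\end{lem}

\begin{proof}
The first assertion follows from the Cauchy--Schwarz inequality. Let $f=p/q\in\cH$ with $p,q\in R$. Then $qPf=Pp-\delta(q)f\in R\cG$. So $\Lambda Pf$ is defined, and it is holomorphic at $z$ if $f$ is. Taking $f=K_z$ and $q=b_1-b_1(z)$, we see that $(\Lambda PK_z)/K_z$ has the value $\eta(z)$ at $z$. By subtracting a multiple of $K_z$, we conclude that $(\Lambda Pf)/f$ has the value $\eta(z)$ at $z$ for every rational $f\in\cH$ with a simple pole at $z$.

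For $\omega$ in the open unit ball, put $q_\omega=1-\langle b,\omega\rangle$ and
\[
 G_\omega=q_\omega P(1/q_\omega)=P1-\delta(q_\omega)(1/q_\omega)\in\cG.
\]
Then $(\Lambda G_\omega)(z)=\eta(z)$ whenever $q_\omega$ has a simple zero at $z$. As $db(z)\ne0$, such $\omega$ are dense among those with $q_\omega(z)=0$. By continuity, the identity holds for $\omega=b(w)$. Finally, $G_{b(w)}=\Phi(\cdot)\Phi(w)^*$ by \eqref{eq:kernel}.
\end{proof}

By linear independence of $1,b_1,\dots,b_d$, the function $\ell$ does not vanish identically when either variable is fixed. For $w$ outside a finite set, the distinct zeros of $\ell(\cdot,w)$ are therefore given locally by non-constant antiholomorphic algebraic maps $\sigma_1(w),\dots,\sigma_n(w)$, which are permuted by analytic continuation. We now invert the relation of Lemma \ref{lem:key} along each of them. A meromorphic function on a disc in $Y$ is called \emph{algebraic} if it is algebraic over $\bK$.

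\begin{lem}\label{lem:invert}
On some disc in $\Omega$ there are matrix functions $A_1,\dots,A_n$, whose entries are conjugates of algebraic functions, such that
\begin{equation}\label{eq:invert}
 \Phi(w)^*=A_j(w)\,\eta(\sigma_j(w))\qquad(1\le j\le n).
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be a holomorphic vector function on a connected open subset of $Y$. For each disc in this set, take the dimension of the span of the entries of $F$ over the algebraic functions on that disc. Let $\rk F$ be the least of these dimensions. Linear relations with algebraic coefficients continue along all paths that avoid a finite set. So $\rk F$ does not change when $F$ is restricted to a connected open subset. Since $\sigma_j$ and its local inverses are algebraic, we also have $\rk\ol{F\circ\sigma_j}=\rk F$.

Let $O$ be a component of $Y\setminus(\ol\Omega\cup\Sigma)$. Its boundary is infinite, so it contains a point $\zeta\in\partial\Omega\setminus\Sigma$. Since $\zeta$ is not a critical point of $|b|^2$, it is a simple zero of $\ell(\cdot,\zeta)$. Hence there is a branch $\sigma$ near $\zeta$ with $\sigma(\zeta)=\zeta$. For $w\in\Omega$ near $\zeta$, Lemma \ref{lem:key} gives $\sigma(w)\in O$ and
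\[
 \eta(\sigma(w))=\rho(\sigma(w))\rho(w)^*g(w)^*.
\]
The matrix $\rho(\zeta)\rho(\zeta)^*$ is positive definite. Therefore $\rk\eta|_O=\rk g=\rk\Phi$, for every $O$.

Choose a disc in $\Omega$ that realizes $\rk\Phi$ and on which all $\sigma_j$ are defined and avoid $\Sigma$. By Lemma \ref{lem:key}, the algebraic span of the entries of $\ol{\eta\circ\sigma_j}$ is contained in that of the entries of $\Phi$. By the preceding paragraph, its dimension is at least $\rk\Phi$. So the two spans coincide.
\end{proof}

\begin{lem}\label{lem:continue}
The function $\eta$ extends meromorphically to the complement in $Y$ of a finite subset of $\partial\Omega$. There is a finite set $\Sigma'\subset Y$ such that
\begin{equation}\label{eq:propagate}
 |\eta(z)|\le C\dist(w,\Sigma')^{-a}\,|\eta(z')|
 \quad\text{if }w\notin\Sigma'\text{ and }\ell(z,w)=\ell(z',w)=0.
\end{equation}
Here $|\eta|=\infty$ at the poles of $\eta$.
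\end{lem}

\begin{proof}
Choose a finite set $\Sigma'\supset\Sigma$ such that the $\sigma_j$ and $A_j$ continue without singularities along all paths in $Y\setminus\Sigma'$, with the $\sigma_j$ avoiding $\Sigma$ and listing all zeros of $\ell(\cdot,w)$. We also arrange that $\ell(\cdot,w)$ has the same polar divisor as $b$ for $w\notin\Sigma'$. This divisor has degree at least $d\ge2$, because $1,b_1,\dots,b_d$ are linearly independent.

Let $\zeta\in\partial\Omega\setminus\Sigma'$. As $\zeta$ is a simple zero of $\ell(\cdot,\zeta)$, there is another zero $\sigma_j(\zeta)$. The equality case of the Cauchy--Schwarz inequality shows that $|b(\sigma_j(\zeta))|>1$. Continuing \eqref{eq:invert} through $\Omega\setminus\Sigma'$, we find that $\Phi$ extends holomorphically to a small disc $B$ around $\zeta$.

Put $\varphi=\varphi_1$ and $F_z=K_z(\varphi(z)-\varphi)$. Define
\begin{equation}\label{eq:etain}
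 \eta(z)=\Xi\bigl(z,\delta(b_1)F_z/\varphi(z)\bigr)\qquad(z\in\Omega).
\end{equation}
By \eqref{eq:in}, this is meromorphic on $\Omega$. For $w\in\Omega\setminus\Sigma$, the function $F_z(w)$ is holomorphic in $z\in B$. After shrinking $B$, \eqref{eq:out} and \eqref{eq:in} give $\|F_z\|\le C/|1-|b(z)||$ on $B\setminus\partial\Omega$. The logarithm of this bound is integrable. By the sub-mean value inequality, $z\mapsto F_z$ is a holomorphic $\cH$-valued function on $B$. For $z\in B\setminus\ol\Omega$ we have $\varphi K_z\in\cM$, so $\delta(b_1)F_z=\varphi(z)\delta(b_1)K_z$. Thus \eqref{eq:etain} continues the original $\eta$ across $\partial\Omega\setminus\Sigma'$.

Enlarge $\Sigma'$ so that the $\sigma_j$ also avoid the finitely many points to which $\eta$ has not been extended. By Lemmas \ref{lem:key} and \ref{lem:invert},
\[
 \eta(\sigma_i(w))=\rho(\sigma_i(w))A_j(w)\,\eta(\sigma_j(w))
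\]
on a disc, for all $i,j$. These identities persist along all paths in $Y\setminus\Sigma'$. Algebraic functions have finitely many branches and at most power growth, which gives \eqref{eq:propagate}.
\end{proof}

\subsection{Removal of the remaining singularities}

The next lemma allows us to dispense with boundary regularity. Most of its proof is needed only when a hyperplane tangent to the sphere meets the projective curve at a single point.

\begin{lem}\label{lem:rational}
The entries of $\eta$ are rational.
\end{lem}

\begin{proof}
Fix $\zeta\in\partial\Omega$. We must show that $\eta$ is meromorphic at $\zeta$. Put $\beta=\langle b,b(\zeta)\rangle$, and apply the Cayley transform
\[
 x=i\,\frac{1+\beta}{1-\beta},\qquad y=\frac{b-\beta\, b(\zeta)}{1-\beta}.
\]
Then
\[
 F(z,w):=\frac{x(z)-\ol{x(w)}}{2i}-\langle y(z),y(w)\rangle
 =\frac{\ell(z,w)}{(1-\beta(z))(1-\ol{\beta(w)})}.
\]
The function $h(z)=F(z,z)=\im x(z)-|y(z)|^2$ is positive on $\Omega$. Since $d\ge2$ and $1,b_1,\dots,b_d$ are linearly independent, $y$ is not constant. Let $\zeta'\in Y$ be a pole of $y$.

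\emph{It suffices to show that $\eta$ is meromorphic at $\zeta'$.} Divide $\ell(z,w)$ by a coordinate $b_i(z)$ with a pole of highest order at $\zeta'$, or by $1$ if $b$ has no pole there. The result $\tilde\ell$ is holomorphic in $(z,\ol w)$ near $(\zeta',\zeta)$. It vanishes at that point because $y$ has a pole at $\zeta'$. Neither $\tilde\ell(\cdot,\zeta)$ nor $\tilde\ell(\zeta',\cdot)$ is identically zero. By Hurwitz's theorem, for $z\ne\zeta$ near $\zeta$ there are $w$ near $\zeta$ and $z'$ near $\zeta'$ with $\ell(z,w)=\tilde\ell(z',w)=0$. Moreover,
\begin{align*}
 \dist(z,\zeta)^a&\le C|\ell(z,\zeta)|\le C\dist(w,\zeta),\\
 \dist(w,\zeta)^a&\le C|\tilde\ell(\zeta',w)|\le C\dist(z',\zeta').
\end{align*}
So by \eqref{eq:propagate}, power growth of $\eta$ at $\zeta'$ implies power growth at $\zeta$, as required.

By Lemma \ref{lem:continue}, we may assume that $\zeta'\in\partial\Omega$. Since $h>0$ on $\Omega$, the function $x$ has a pole at $\zeta'$. We identify a punctured neighbourhood of $\zeta'$ with the exterior of a large disc in $\bC$ in such a way that
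\[
 x(z)=z^\nu,\qquad y(z)=y_0z^p+O(|z|^{p-1}),\qquad y_0\ne0,\quad p\ge1.
\]
Positivity of $h$ on $\Omega$ forces $\nu\ge2p$, and $|y_0|\le1$ if $\nu=2p$. From now on all points are large complex numbers, and $o(1)$ refers to $|z|\to\infty$. We must show that $\eta$ is polynomially bounded.

The function $|b|^2-1=-4h/|x+i|^2$ is Lipschitz near $\zeta'$ in the metric of $Y$. Hence \eqref{eq:etabound} and \eqref{eq:propagate} give the following.
\begin{enumerate}[label=(\Alph*)]
\item For each $N$, the function $\eta$ is polynomially bounded on the set where $h(z)\le-|z|^{-N}$, and on the set of $z$ whose distance to $\ol\Omega$ is at least $|z|^{-N}$.
\item If $F(z,w)=F(z',w)=0$, then $|\eta(z)|\le|w|^a|\eta(z')|$.
\end{enumerate}

Put $c=|y_0|^2$ if $\nu=2p$, and $c=0$ otherwise. As $|w|\to\infty$,
\[
 2i\,\ol w^{-\nu}F(\lambda\ol w,w)\longrightarrow Q(\lambda):=\lambda^\nu-2ic\lambda^p-1
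\]
locally uniformly in $\lambda\ne0$. All roots of $Q$ are unimodular. By Hurwitz's theorem and the Hermitian symmetry of $F$, for any roots $\lambda,\lambda'$ of $Q$ and any large $z$ there are
\begin{equation}\label{eq:step}
 w=(\lambda+o(1))\ol z,\quad z'=(\lambda'/\lambda+o(1))z
 \quad\text{with}\quad F(z,w)=F(z',w)=0.
\end{equation}
We use such steps $z\mapsto z'$ to reach a point covered by (A).

\emph{Case 1: $\nu=2p$ and $c<1$.} Write $c=\sin\alpha$ with $0<\alpha<\pi/2$. The roots of $Q$ are given by $\lambda^p=e^{i\alpha}$ and $\lambda^p=-e^{-i\alpha}$. So there is a step with $x(z')=(e^{4i\alpha}+o(1))x(z)$. As $e^{4i\alpha}\ne1$, there is $N$ with $|\frac1N\sum_{j=1}^Ne^{4ij\alpha}|<c/2$. Within $N$ steps we therefore reach a point at which $\im x\le(c/2+o(1))|x|$. Since $|y|^2=(c+o(1))|x|$, we have $h\le-1$ at that point. Now apply (A) and (B).

\emph{Case 2: $\nu=2p$ and $c=1$.} Here $Q=(\lambda^p-i)^2$. The functions $h$ and $\partial h$ have no common large zero in $\ol\Omega$, so $|h|+|\partial h|\ge|z|^{-a}$ there by the \L ojasiewicz inequality. The derivatives of $h$ grow at most polynomially. So for $N$ large, this lower bound and the bound $h\ge-1$ hold at all $z$ within distance $|z|^{-N}$ of $\ol\Omega$. By (A), we need only consider such $z$.

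From $h(z)\ge-1$ we get $(z/\ol z)^p=i+o(1)$, so $z=(\lambda+o(1))\ol z$ for a root $\lambda$ of $Q$. Choose $w$ as in \eqref{eq:step}, so that $w=(1+o(1))z$. As $\lambda$ is a double root, $F(\cdot,w)$ has a second zero $z'=(1+o(1))z$, counting multiplicities. Put $H=p|z|^{p-1}$. On the convex hull of $z,z',w$, the second derivative of $F(\cdot,w)$ equals
\[
 -i\bigl(p(2p-1)-p(p-1)+o(1)\bigr)z^{2p-2}=-i(p^2+o(1))z^{2p-2}.
\]
Since $F(\cdot,w)$ vanishes at $z$ and $z'$, it follows that
\[
 2|h(w)|=(1+o(1))H^2|z-w||z'-w|.
\]
Taking real parts in $F(z,w)=0$ gives
\[
 h(z)+h(w)=-|y(z)-y(w)|^2=-(1+o(1))H^2|z-w|^2,
\]
and the same holds with $z'$ in place of $z$. Adding the two identities, we obtain
\[
 h(z)+h(z')\le-\tfrac13H^2\bigl(|z-w|^2+|z'-w|^2\bigr).
\]
On the other hand,
\[
 \partial h(z)=\partial_1F(z,w)+O(H^2|z-w|)=O\bigl(H^2(|z-z'|+|z-w|)\bigr).
\]
Hence $h(z)+h(z')\le-|\partial h(z)|^2/(CH^2)$. Together with the lower bound for $|h(z)|+|\partial h(z)|$, this yields $\min(h(z),h(z'))\le-|z|^{-a}$. Again (A) and (B) apply.

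\emph{Case 3: $\nu>2p$.} The roots of $Q$ are the $\nu$-th roots of unity. Let $\omega=e^{2\pi i/\nu}$ and take $\lambda'=\omega\lambda$ in \eqref{eq:step}. Then
\[
 x(z')-x(z)=2i\langle y(z')-y(z),y(w)\rangle
 =\bigl(2i|y_0|^2(\omega^p-1)\ol\lambda^{\,p}+o(1)\bigr)z^{2p},
\]
and $\omega^p\ne1$. The numbers $\lambda^p$ form a group of order at least $\nu/p>2$. So we can choose $\lambda$ such that the increment $\tau=\log(x(z')/x(z))$ satisfies $\im\tau\le-|\tau|/3$, with $|\tau|$ comparable to $|z|^{2p-\nu}$.

Start with $\arg x(z)\in(-\pi/2,3\pi/2]$, and repeat this step until the argument first drops to $-\pi/2$ or below. The sum of the $|\tau|$ never exceeds $3(2\pi+1)$. Hence all points visited have modulus comparable to $|z|$, and there are $O(|z|^{\nu-2p})$ steps. The last point satisfies $h\le-1$. By (A) and (B), $\eta$ has no large poles and
\[
 \log|\eta(z)|\le C|z|^{\nu-2p}\log|z|\le C|z|^{\nu-1}.
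\]
For each $\varepsilon>0$, (A) also shows that $\eta$ is polynomially bounded where $\im z^\nu\le-|z|^\nu\sin\varepsilon$. The remaining sectors have opening $(\pi+2\varepsilon)/\nu$, which is less than $\pi/(\nu-1)$ for small $\varepsilon$. By the Phragm\'en--Lindel\"of theorem, $\eta$ is polynomially bounded on them as well.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in case {\rm(b)}]
By case (a), we may assume that $s$ lives on an algebraic curve. Lemma \ref{lem:rational} and \eqref{eq:invert} show that $\varphi=\varphi_1\ne0$ is algebraic. Thus
\[
 p_0+p_1\varphi+\dots+p_N\varphi^N=0
\]
with $p_j\in R$ and $p_0\ne0$. As $\varphi\cH\subset\cM$, it follows that $p_0R\subset\cM$. Since $R$ is the coordinate ring of an irreducible curve, $p_0R$ has finite codimension in $R$. As $R$ is dense in $\cH$, the subspace $\cM$ has finite codimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
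If $d=1$, then $\Omega$ is the unit disc, and the proof of Lemma \ref{lem:reduce} shows that the co-isometry $f\mapsto f\circ b$ is injective on $H^2$. So (a) is Beurling's theorem. Parts (b) and (c) follow from Theorem \ref{thm:main}.
\end{proof}

\section{Discussion of further extensions}\label{sec:further}

\subsection{Zero divisors and cyclicity}

Both standing assumptions of Theorem \ref{thm:main} are needed.

\begin{exa}
Let $k=s$ be the restriction of the Drury--Arveson kernel of $\bB_{2n}$ to $X=(\bB_n\times\{0\})\cup(\{0\}\times\bB_n)$. The functions vanishing on $\{0\}\times\bB_n$ form an invariant subspace of infinite codimension. Its kernel is $s(z,w)\sum_{i\le n}z_i\ol{w_i}$, so it is represented by $\Phi=(z_1,\dots,z_n)$.
\end{exa}

\begin{exa}
Let $s$ be the restriction of the Drury--Arveson kernel to $X=\frac12\bB_2$. Put $\psi(z)=\exp(1/(1-2z_1))$ and $k(z,w)=(1+\psi(z)\ol{\psi(w)})s(z,w)$. Since $\psi$ has no meromorphic extension to $\bB_2$, we have $\cH_k=\cH_s\oplus\psi\cH_s$. The first summand is represented by $\Phi=1$.
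\end{exa}

The splitting in the last example is typical of what happens in case (a) without cyclicity. In Proposition \ref{prop:split}, the invariant subspace $\ker L$ meets $\cM$ only in $0$ and contains $\cM^\perp\cap\ker Z$. Hence $\cM+\ker L$ is closed and has finite codimension.

\subsection{Pairs of kernels and vector-valued functions on curves}

One might hope that $d\ge2$ alone could replace (a) and (b). The following examples, both with $d=2$, show that neither $k=s$ nor $\cE=\bC$ can be removed from (b). We do not attempt to classify the exceptions.

\begin{exa}
On the unit disc, let $k(z,w)=(1-z\ol w)^{-1}$ and $s(z,w)=(1-\frac12z\ol w-\frac12z^2\ol w^2)^{-1}$. Then $k/s=1+\frac12z\ol w$. For every inner function $\theta$, the subspace $\theta H^2$ is represented by $\Phi=(\theta,z\theta/\sqrt2)$.
\end{exa}

\begin{exa}
Let $X=\{z\neq 0:|\arg z|<\pi/6\}$. Put $q(z)=z^2-z+1$ and $b(z)=(z-1)(1,z)/q(z)$. Then
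\[
 s(z,w)=\frac{q(z)\ol{q(w)}}{z^2-z\ol w+\ol w^2}.
\]
Here $Y$ is the Riemann sphere, $\Omega=X$, and $R$ consists of the rational functions with poles only at the zeros of $q$. For $t>0$, put $\psi=(t^3-z^3)/(t^3+z^3)$ and $f_j=z^jq/(t^3+z^3)$ for $j=0,1$. Then
\[
 (1-\psi(z)\ol{\psi(w)})s(z,w)=2t^3\bigl(f_1(z)\ol{f_0(w)}+f_0(z)\ol{f_1(w)}\bigr).
\]
The zeros of $t^3+z^3$ lie outside $\ol\Omega$, and we choose $t$ so that they avoid $\Sigma$. Subtracting from $f_j$ multiples of the corresponding functions $K_z$ leaves an element of $R$. So $f_j\in\cH_s$ by Lemma \ref{lem:exterior}. It follows that $\psi$ is a multiplier and that $I-M_\psi M_\psi^*$ has finite rank. As $M_\psi$ is injective, $I-M_\psi^*M_\psi$ has finite rank too.

Let $Vf=(f,\psi f)$ and $\cM=\ran V\subset\cH_s\otimes\bC^2$. Modulo finite rank operators, $P=V(V^*V)^{-1}V^*$ equals $\frac12VV^*$, and so $\Delta_\cM$ equals $\frac12V\Delta V^*$. Thus $\Delta_\cM$ has finite rank, and $\cM$ satisfies (i). It does not satisfy (ii), since it has infinite codimension and the values of its elements span $\bC^2$.
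\end{exa}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{Arv} W. Arveson, \emph{The curvature invariant of a Hilbert module over $\bC[z_1,\dots,z_d]$}, J. Reine Angew. Math. \textbf{522} (2000), 173--236.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{CHS} R. Clou\^atre, M. Hartz and D. Schillo, \emph{A Beurling--Lax--Halmos theorem for spaces with a complete Nevanlinna--Pick factor}, Proc. Amer. Math. Soc. \textbf{148} (2020), 731--740.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, \emph{Cyclic vectors and invariant subspaces for the backward shift operator}, Ann. Inst. Fourier \textbf{20} (1970), 37--76.

\bibitem{Fang} X. Fang, \emph{On a question of Arveson about ranks of Hilbert modules}, arXiv:math/0104246.

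\bibitem{Guo} K. Guo, \emph{Defect operators for submodules of $H^2_d$}, J. Reine Angew. Math. \textbf{573} (2004), 181--209.

\bibitem{LMT} S. Luo, S. McCullough and G. Tsikalas, \emph{Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{MT} S. McCullough and T. T. Trent, \emph{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{178} (2000), 226--249.

\bibitem{WZZ1} P. Wang, R. Zhang and Z. Zhu, \emph{Arveson's version of the Gauss--Bonnet--Chern formula for Hilbert modules over the polynomial rings}, arXiv:2501.04919.

\bibitem{WZZ2} P. Wang, R. Zhang and Z. Zhu, \emph{Arveson's Gauss--Bonnet--Chern formula for Hilbert modules in the multiplier-algebra framework}, arXiv:2606.04398.

\end{thebibliography}

\end{document}
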